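# A Short Proof of the Complexity Bounds for Halfspace Intersections with Low-Dimensional Bounded Faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein and Löffler proved that an intersection of $n$ halfspaces in $\mathbb R^D$ whose bounded faces have dimension at most $d$ has at most $\binom nd-\binom Dd+1$ vertices. We give a short proof of their theorem by choosing a vertex of an auxiliary polyhedron of multipliers. The proof uses no induction, links, or perturbation. The same lemma shows that there are at most $2^d\binom nd$ nonempty bounded faces. This improves their bound of $O(n^{d^2})$ to $O(n^d)$ without assuming general position.

## 1 Introduction

The number of vertices of an intersection of $n$ halfspaces can be exponential in the ambient dimension $D$. Eppstein and Löffler [2] discovered that it is also controlled by the largest dimension $d$ of a bounded face: there are only $O(n^d)$ vertices, however large $D$ may be. Their theorem applies more generally to the complex of faces lying below a threshold on a linear function.

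For a simple polyhedron the reason is easy to see. The edges descending from a vertex span a face below the threshold, so there are at most $d$ of them. The vertex is therefore the lowest point of an intersection of at most $d$ facets. At a degenerate vertex, however, the descending edges need not span such a face, and perturbing the halfspaces can increase $d$. Is there an equally direct argument that is unaffected by degeneracy?

We show that there is. Tilt the linear function, by adding nonnegative multiples of the constraints tight at a vertex, until that vertex becomes a minimum. The face that is now horizontal was below the threshold, so it has dimension at most $d$. It follows that an extreme choice of multipliers uses at most $d$ constraints.

This observation gives the following results:

- The main theorem of [2], for every threshold and with its exact bound $\binom nd-\binom Dd+1$. The whole proof consists of Lemmas 1 and 2 and the count in Theorem 3.
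- A bound of $O(n^d)$ on the number of faces. In [2] this is proved only in general position, with $O(n^{d^2})$ otherwise, and the gap is left as an open problem.
- With the help of a known inequality for set pairs, the sharper vertex bound $\binom{n-D+d}{d}$, which is attained whenever $2d\le D\le n$. Nothing else depends on this refinement.

## 2 Related Work

We know of no earlier proof of the theorem other than the one in [2]. It rests on a slicing lemma: a hyperplane missing the vertices of a polytope has faces on its two sides that together span the polytope. That lemma is proved by perturbing the hyperplane and inducting on dimension through vertex links. It is then applied to the link of each vertex, for a generic linear function. The $O(n^{d^2})$ bound needs, in addition, an Euler formula proved by double induction.

Our Lemma 1 replaces both inductive arguments. We keep Eppstein and Löffler's plan of identifying each vertex by $d$ constraints, and their final count. In particular, our Lemma 2 is a version of theirs without the genericity hypothesis.

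Counting by descending edges is familiar from the upper bound theorem [7, 9]. Herrmann and Joswig [5] apply it to simple unbounded polyhedra. They also count top-dimensional faces of generic tight spans by identifying them with unique optima of linear programs, much as we identify faces in Section 6. Penalty multipliers and the sparsity of extreme solutions are standard tools of linear programming [8]. The use of set pairs in Corollary 4 follows Alon and Kalai's proof of the upper bound theorem [1].

## 3 Definitions

Let $s_1,\dots,s_n$ be affine functions on $\mathbb R^D$. For $S\subseteq\{1,\dots,n\}$, write

$$P=\{x: s_i(x)\ge0\text{ for all }i\},\qquad P_S=\{x\in P: s_i(x)=0\text{ for all }i\in S\}.$$

Let $I(v)=\{i:s_i(v)=0\}$ be the set of constraints *tight* at a point $v$. A *face* of $P$ is the zero set in $P$ of an affine function that is nonnegative on $P$. We call $P$ *pointed* if it has a vertex. We use the following textbook facts [8].

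- A nonempty polyhedron is pointed if and only if it contains no line. In that case, a linear function bounded above on a nonempty face attains its maximum over that face at a vertex.
- A vertex is not the midpoint of two other points of the polyhedron. The constraints tight at a vertex have no other common zero, so there are at least $D$ of them.
- A polyhedral cone consists of the nonnegative combinations of finitely many vectors.

Let $\ell$ be a linear function, possibly with a constant term, that attains a minimum on $P$. As in [2], $P^{\ell<B}$ is the complex of faces on which $\ell<B$ everywhere, and $P^{\ell<\infty}$ is the complex of faces on which $\ell$ is bounded. For pointed $P$, the choice $\ell=\sum s_i$ and $B=\infty$ gives exactly the bounded faces.

Unless stated otherwise, $P$ is pointed, $B\in\mathbb R\cup\{\infty\}$, and every face of $P^{\ell<B}$ has dimension at most $d$, where $0\le d\le D$.

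When working at a vertex $v$, we move the origin to $v$ and subtract $\ell(v)$ from $\ell$ and $B$. Put $I=I(v)$. Then $\ell$ and the $s_i$ with $i\in I$ are linear forms, and these $s_i$ span all linear forms on $\mathbb R^D$. The cone

$$C=\{x:s_i(x)\ge0\text{ for all }i\in I\}$$

contains $P$ and agrees with $P$ near $v$. Define

$$\ell_\mu=\ell+\sum_{i\in I}\mu_is_i,\qquad M=\{\mu\in\mathbb R^I:\ \mu\ge0,\text{ and }\ell_\mu\ge0\text{ on }C\}.$$

The *support* of $\mu\in M$ is the set of indices $i$ with $\mu_i>0$.

## 4 Examples

The first two examples illustrate the set $M$. The third will show that Corollary 4 is tight.

- At a simple vertex, $\ell=\sum_{i\in I}c_is_i$ for unique coefficients $c_i$. Then $M$ is the orthant $\mu_i\ge\max(0,-c_i)$. The support of its only vertex has one index for each descending edge, so we recover the argument for simple polyhedra.

- Let $C$ be the cone over a square, with constraints $(s_1,s_2,s_3,s_4)=(z-x,\,z+x,\,z-y,\,z+y)$, and let $\ell=x+y-z$. Three of the four edges descend, although no face on which $\ell\le0$ has dimension above two. One vertex of $M$ is $\mu=(\frac12,0,1,0)$. Here $\ell_\mu=\frac12s_2$ vanishes on a two-dimensional face, and the support has two elements. The corresponding equations $s_1=s_3=0$ cut out the ascending edge.

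- The following is a form of Gale's cyclic construction [4]. For $n\ge2d\ge2$, let $P\subset\mathbb R^{2d}$ consist of the monic polynomials $p(t)$ of degree $2d$ with $p(1),\dots,p(n)\ge0$. Any $d$ disjoint pairs of consecutive integers in $\{1,\dots,n\}$ are the roots of a vertex, which gives $\binom{n-d}{d}$ vertices. A face with tight set $Z$ has dimension $2d-|Z|$. If this exceeds $d$, the face is unbounded in the direction $\prod_{i\in Z}(t-i)^2$. Thus all bounded faces have dimension at most $d$.

## 5 Bounding the number of vertices

We first show that an extreme choice of multipliers has small support.

**Lemma 1.** *Let $v$ be a vertex of $P^{\ell<B}$. Then $M$ is a pointed polyhedron. For every vertex $\mu$ of $M$, the set*

$$G=\{x\in P:\ell_\mu(x)=0\}$$

*is a face of dimension at most $d$, and the forms $s_i$ with $\mu_i>0$ are linearly independent on $\operatorname{span}G$.*

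**Proof.** Choose nonzero generators $e_1,\dots,e_m$ of $C$, short enough to lie in $P$. Then $M$ is defined by the finitely many inequalities $\mu_i\ge0$ and $\ell_\mu(e_j)\ge0$. Since $\sum_{i\in I}s_i(e_j)>0$ for each $j$, they all hold when every $\mu_i$ is large. Thus $M$ is a nonempty polyhedron inside an orthant, and so it is pointed.

Let $\mu$ be a vertex of $M$. Because $\ell_\mu\ge0$ on $P$, the set $G$ is a face. On $G$ we have $\ell\le\ell_\mu=0=\ell(v)$. Hence $G$ belongs to $P^{\ell<B}$, and $\dim G\le d$.

Suppose that $\sum\nu_is_i$ vanishes on $G$, where $\nu\ne0$ is zero outside the support of $\mu$. If $\ell_\mu(e_j)=0$, then $e_j\in G$. So every defining inequality of $M$ that is tight at $\mu$ remains tight at $\mu\pm\varepsilon\nu$. For small $\varepsilon>0$ both points therefore lie in $M$, which is impossible because $\mu$ is a vertex. $\square$

These few constraints are enough to recover $v$, once we add some more to break ties.

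**Lemma 2.** *For every vertex $v$ of $P^{\ell<B}$ there is a $d$-element set $S(v)\subseteq I(v)$ such that $v$ is the unique minimizer of $\ell$ on $P_{S(v)}$.*

**Proof.** Take $\mu$ and $G$ from Lemma 1. Using indices from $I$, extend the forms $s_i$ with $\mu_i>0$ to a basis of the linear forms on $\operatorname{span}G$. This basis has $\dim G\le d$ elements. Since $|I|\ge D\ge d$, its indices are contained in a $d$-element set $S\subseteq I$.

Clearly $v\in P_S$. Let $y\in P_S$ satisfy $\ell(y)\le\ell(v)=0$. Since $S$ contains the support of $\mu$, we have $0\le\ell_\mu(y)=\ell(y)\le0$, so $y\in G$. All the basis forms vanish at $y$, and hence $y=0=v$. $\square$

The main theorem now follows. It is Theorem 3 of [2], except that we need not assume that $P$ is full-dimensional or that $d<D$.

**Theorem 3.** *Let $P$ be a pointed intersection of $n$ halfspaces in $\mathbb R^D$, let $\ell$ attain a minimum on $P$, and let $B\in\mathbb R\cup\{\infty\}$. If $\dim P^{\ell<B}\le d$, where $0\le d\le D$, then $P^{\ell<B}$ has at most*

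$$\binom nd-\binom Dd+1$$

*vertices.*

**Proof.** Let $v_0$ be a vertex minimizing $\ell$ on $P$. By Lemma 2, distinct vertices $v$ have distinct sets $S(v)$. If $S(v)\subseteq I(v_0)$, then $v_0\in P_{S(v)}$, which forces $v=v_0$. Since $|I(v_0)|\ge D$, at most $\binom nd-\binom Dd$ sets are available for the vertices other than $v_0$. $\square$

A different count of the same sets improves the bound. We use the skew set-pair inequality of Frankl [3] and Kalai [6]: if sets $X_1,\dots,X_N$ of size at most $a$ and $Y_1,\dots,Y_N$ of size at most $b$ satisfy $X_i\cap Y_i=\emptyset$ for all $i$ and $X_i\cap Y_j\ne\emptyset$ for all $i<j$, then $N\le\binom{a+b}{a}$.

**Corollary 4.** *Under the hypotheses of Theorem 3, $P^{\ell<B}$ has at most $\binom{n-D+d}{d}$ vertices.*

**Proof.** List the vertices as $v_1,\dots,v_N$ in nonincreasing order of $\ell$. Put $X_i=S(v_i)$ and $Y_i=\{1,\dots,n\}\setminus I(v_i)$. These two sets are disjoint, with $|X_i|=d$ and $|Y_i|\le n-D$. For $i<j$, Lemma 2 shows that $v_j\notin P_{S(v_i)}$, so $X_i$ meets $Y_j$. The inequality applies with $a=d$ and $b=n-D$. $\square$

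The third example of Section 4 attains this bound when $D=2d$. Taking a product with a ray increases both $n$ and $D$ by one and preserves the complex of bounded faces. The bound is therefore attained whenever $2d\le D\le n$, the case $d=0$ being trivial.

## 6 Bounding the number of faces

A vertex was identified by $d$ equations of the form $s_i=0$. To identify an arbitrary face, we also allow equations of the form $s_i=1$.

**Theorem 5.** *Under the hypotheses of Theorem 3, $P^{\ell<B}$ has at most $2^d\binom nd$ nonempty faces.*

**Proof.** Let $F$ be such a face, and work at a vertex $v$ that maximizes $\ell$ on $F$. Let $Z\subseteq I$ index the constraints that vanish on all of $F$, so that $F=P_Z$. Consider

$$Q=\{x:\ s_i(x)=0\text{ for }i\in Z,\quad s_i(x)\ge1\text{ for }i\in I\setminus Z\}\subseteq C.$$

Large multiples of a relative interior point of $F$ lie in $Q$, and small positive multiples of any point of $Q$ lie in $F$. Thus $Q$ is nonempty, and $\ell\le0$ on $Q$. Since $Q$ contains no line, $\ell$ attains its maximum over $Q$ at a vertex $x$. The constraints of $Q$ tight at $x$ are indexed by

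$$J=\{i\in I:s_i(x)\in\{0,1\}\},$$

so the $s_i$ with $i\in J$ span all linear forms.

By linear programming duality, there is a vector $\mu$, zero outside $J$ and nonnegative outside $Z$, for which $\ell_\mu$ is identically zero. Add a large positive constant $t$ to each $\mu_i$ with $i\in Z$. Now $\mu\ge0$, and $\ell_\mu=t\sum_{i\in Z}s_i$ is nonnegative on $C$ and zero at $x$. Hence

$$\{\mu\in M:\ \ell_\mu(x)=0,\text{ and }\mu_i=0\text{ for }i\notin J\}$$

is nonempty. It is a face of $M$, so we may replace $\mu$ by a vertex of $M$ lying in it. Let $G$ be as in Lemma 1. As in Lemma 2, enlarge the support of $\mu$ to a $d$-element set $S\subseteq J$ whose forms include a basis of the linear forms on $\operatorname{span}G$.

We claim that, for each $z\in\{v,x\}$, the point $z$ is the unique minimizer of $\ell$ on

$$\{y\in C:s_i(y)=s_i(z)\text{ for all }i\in S\}.$$

Indeed, if $y$ is in this set and $\ell(y)\le\ell(z)$, then $0\le\ell_\mu(y)\le\ell_\mu(z)=0$. So small positive multiples of $y$ and $z$ lie in $G$, and $y,z\in\operatorname{span}G$. The basis forms agree at $y$ and $z$, which gives $y=z$.

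It follows that $F$ can be recovered from $S$ and the $d$ bits $s_i(x)$, $i\in S$. First, $v$ is the unique minimizer of $\ell$ on $P_S$, and it determines $I$ and $C$. Next, the claim determines $x$. Finally, $Z=\{i\in I:s_i(x)=0\}$ and $F=P_Z$. There are $2^d\binom nd$ choices of a set and its bits. $\square$

The next statement contains both the $O(n^{d^2})$ bound of [2] and its $O(n^d)$ bound for general position.

**Corollary 6.** *Let $P$ be any intersection of $n\ge1$ halfspaces, not necessarily pointed, and let $\ell$ attain a minimum on $P$. If $\dim P^{\ell<B}\le d$, where $d\ge0$, then $P^{\ell<B}$ has at most $2n^d$ nonempty faces.*

**Proof.** The functions $\ell$ and $s_i$ are bounded below on $P$, so they are constant along every line in $P$. Factoring out the directions of these lines makes $P$ pointed. It preserves the number of faces of the complex and does not increase their dimensions. If the resulting complex is nonempty, of dimension $k\le d$, then Theorem 5 gives the bound $2^k\binom nk\le 2^kn^k/k!\le2n^d$. $\square$

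## 7 Algorithms

When $d$ is known, the proof of Theorem 5 also lists the faces. For each $d$-element set $S$ and each choice of bits $b_i$, $i\in S$, solve three linear programs:

- Minimize $\ell$ on $P_S$, obtaining a point $v$.
- Minimize $\ell$ subject to $s_i\ge0$ for $i\in I(v)$ and $s_i=b_i$ for $i\in S$, obtaining a point $x$.
- With $Z=\{i\in I(v):s_i(x)=0\}$, maximize $\ell$ on $P_Z$. Report $P_Z$ if the maximum is less than $B$.

Skip the choice if any program is infeasible or unbounded. The last step ensures that only faces of $P^{\ell<B}$ are reported, and the proof of Theorem 5 shows that every nonempty one is reported at least once. In total, $O(n^d)$ linear programs are solved.

## 8 Discussion

The dimension hypothesis enters at just one point, where it bounds the dimension of the face $G$ in Lemma 1. Degeneracy is harmless there: however many edges of $G$ meet at $v$, they impose at most $d$ independent conditions on the multipliers.

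For fixed $d$, Theorem 5 shows that degenerate inputs have the same worst-case order of complexity as inputs in general position. Corollary 4 gives the exact maximum number of vertices when $2d\le D$. We have not determined the exact maximum number of faces of each positive dimension, and it would be interesting to know whether the cyclic example attains these as well.
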